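\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\title{Vertical Vafa-Witten invariants via Serre duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\renewcommand{\L}{\mathcal{L}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\P}{\mathcal{P}}
\renewcommand{\t}{\mathfrak{t}}
\newcommand{\sfa}{\mathsf{a}}
\newcommand{\CO}{\mathsf{CO}}
\newcommand{\co}{\mathsf{co}}
\newcommand{\Z}{\mathsf{Z}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\VW}{\mathrm{VW}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\fix}{\mathrm{fix}}
\newcommand{\vertical}{\mathrm{vert}}
\newcommand{\RHom}{R\mathscr{H}om}
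\newcommand{\EExt}{\mathscr{E}xt}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\tr}{tr}

\newtheorem{result}{Theorem}
\renewcommand{\theresult}{\Alph{result}}
\numberwithin{equation}{section}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\begin{abstract}
Laarakker proved that on a surface with $p_g>0$, the vertical contributions to the semistable Vafa-Witten invariants, refined or not, are well defined and are given by universal series and Seiberg-Witten invariants. We give a short proof. The Joyce-Song section is integrated out by the residue theorem, and the stability condition is removed by applying Serre duality to a Carlsson-Okounkov class. No cosections, degeneracy loci or wall-crossing are needed.
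\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Joyce-Song pairs}
Let $(S,H)$ be a smooth connected polarised complex surface with $p_g(S)>0$. We write $K$ for its canonical bundle and for its canonical class. Fix $\gamma=(r,L,c_2)$, where $r\geq1$, $L\in\Pic(S)$ and $c_2\in\ZZ$, and put $c_1=c_1(L)$.

\begin{definition}
For $m\gg0$, a \emph{Joyce-Song pair} $(E,\phi,s)$ consists of a sheaf $E$ on $S$, a Higgs field $\phi\colon E\to E\otimes K$ and a section $0\neq s\in H^0(E(mH))$. It is \emph{stable} if $(E,\phi)$ is Gieseker semistable and no proper $\phi$-invariant subsheaf with the reduced Hilbert polynomial of $E$ contains $s$.
\end{definition}

Stable pairs have no non-trivial automorphisms. Those of rank $r$, determinant $L$ and second Chern class $c_2$, with $\tr\phi=0$, have a fine moduli space $\P^\perp$, on which $\CC^*$ acts by scaling $\phi$ \cite{JS,TT2}. We write $\t$ for the standard character of $\CC^*$, and $\pi$ for any projection along $S$. We put $N=\chi(E(mH))$.

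Tanaka and Thomas \cite{TT2} equip $\P^\perp$ with an equivariant perfect obstruction theory. We only need its class in K-theory. For the universal sheaf $\mathsf E$, this is
\begin{equation}\label{EqTvir}
T^\vir=T(\mathsf E)+\Theta-\t\,\Theta^\vee\,,\qquad \Theta=\pi_*\mathsf E(mH)-\O\,,
\end{equation}
where, with a subscript $0$ denoting the trace-free part,
\[T(E)=\t\,\RHom_\pi(E,E\otimes K)_0-\RHom_\pi(E,E)_0\,.\]
Indeed, let $\E$ be the sheaf corresponding to $(E,\phi)$ on the total space $X$ of $K$, and let $I^\bullet=[\O_X(-mH)\to\E]$. By definition, $-T^\vir$ is $R\Hom_X(I^\bullet,I^\bullet)$ with the summands $H^*(\O_X)$, $H^{\geq1}(\O_S)$ and $\t H^{\leq1}(K)[-1]$ removed. Expanding this gives \eqref{EqTvir}, by Serre duality on $X$ and the identity $R\Hom_X(\E,\E)=R\Hom(E,E)-\t R\Hom(E,E\otimes K)$ of \cite{TT1}.

\subsection{Vertical contributions}
At a $\CC^*$ fixed pair, $E$ splits into weight spaces. The \emph{vertical} locus $\P^\perp_{1^r}\subset(\P^\perp)^{\CC^*}$ is the open and closed subscheme where these have rank one. Its contributions to the pair invariants of \cite{TT2} and to their refinements \cite{T} are
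\begin{equation}\label{EqTwo}
\int_{[\P^\perp_{1^r}]^\vir}\frac1{e(N^\vir)}
\qquad\text{and}\qquad
\chi_t\bigg(\P^\perp_{1^r},\frac{\O^\vir\otimes K_{\P^\perp,\vir}^{1/2}}{\Lambda^\bullet(N^\vir)^\vee}\bigg)\,.
\end{equation}
We treat the two together. Let $\tau=c_1(\t)$, and put
\begin{align*}
f(x)&=x\,, & \tau&=1\,, & \Bbbk&=\QQ &&\text{(unrefined case)},\\
f(x)&=e^{x/2}-e^{-x/2}\,, & e^\tau&=t\,, & \Bbbk&=\QQ(\sqrt t) &&\text{(refined case)}.
\end{align*}
Setting $\tau=1$ loses nothing, as $T^\vir$ has rank zero. On a scheme with trivial $\CC^*$ action, let $\sfa$ be the multiplicative characteristic class with values in $H^*(-,\Bbbk)$ given on a line bundle $\M$ with $c_1(\M)=x$ by
\[\sfa(\M)=\frac x{f(x)}\,,\qquad \sfa(\t^w\M)=\frac1{f(x+w\tau)}\quad(w\neq0)\,.\]
By the virtual Riemann-Roch theorem \cite{FG}, both expressions in \eqref{EqTwo} have the form
\[P_\gamma(m)=\int_{[\P^\perp_{1^r}]^\vir}\sfa(T^\vir)\,.\]
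We put $[N]=f(N\tau)/f(\tau)$. This is $N$ in the unrefined case and the quantum integer $[N]_t$ in the refined case.

\subsection{Results}
We prove the two theorems of \cite{L2}, in both cases.

\begin{result}[Laarakker]\label{ResultA}
There is an element $\VW^\vertical_\gamma\in\Bbbk$ such that for all $m\gg0$
\[P_\gamma(m)=(-1)^{N-1}[N]\,\VW^\vertical_\gamma\,.\]
\end{result}

Collect these invariants in the series
\[\Z_{S,r,L}(q)=\frac{q^{\frac{1-r}{2r}c_1^2}}{\#\Pic(S)[r]}\sum_{c_2\in\ZZ}\VW^\vertical_{(r,L,c_2)}\,q^{c_2}\,.\]

\begin{result}[Laarakker]\label{ResultB}
For each $r\geq1$ there are series $A,B,C_{ij}\in\Bbbk(\!(q^{\frac1{2r}})\!)$, $1\leq i\leq j<r$, such that for all $(S,H)$ with $p_g(S)>0$ and all $L$,
\[\Z_{S,r,L}(q)=A^{\chi(\O_S)}B^{K^2}\sum_{\beta}\SW(\beta^1)\cdots\SW(\beta^{r-1})\prod_{i\leq j}C_{ij}^{\beta^i\beta^j}\,.\]
Here $\beta^1,\ldots,\beta^{r-1}$ run through $H^2(S,\ZZ)$, subject to $c_1\equiv\sum_i i\beta^i \bmod rH^2(S,\ZZ)$.
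\end{result}

Each piece of $\P^\perp_{1^r}$ contributes an integral over a product of Hilbert schemes of points. The twist $m$ enters through a single factor $R_j$, where $j$ labels the weight space containing $s$. The sum of all the $R_j$ is $(-1)^{N-1}[N]$ by the residue theorem (Lemma~\ref{LemResidue}). The terms that stability excludes from this sum are zero by Serre duality (Proposition~\ref{PropVanish}). This gives Theorem~\ref{ResultA}, and a formula from which Theorem~\ref{ResultB} follows.

\subsection{Earlier work}
The proof in \cite{L2} constructs a perfect obstruction theory on a projective bundle of possibly unstable pairs over a nested Hilbert scheme. It applies the virtual localisation formula to this bundle, once in Chow theory and once in K-theory, and discards the unstable fixed loci by cosection localisation \cite{KL}. It then appeals to the degeneracy locus theory of Gholampour and Thomas \cite{GT2} and to the universality results of \cite{L1}. The recent paper \cite{AKL} takes the theorems from \cite{L1,L2}. Liu \cite{Liu} has proved the analogue of Theorem~\ref{ResultA} for the whole fixed locus, by wall-crossing on a master space.

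The new point here is to push forward to the Hilbert schemes of points \emph{before} dealing with stability. Unstable pairs then need no virtual class, and both localisation theorems are replaced by Chern class computations on a smooth variety.

Several ingredients are borrowed, although we include their proofs. The description of the fixed locus follows \cite{GSY,L2}. That the class of Carlsson and Okounkov \cite{CO} becomes a vector bundle on an affine bundle is due to Gholampour and Thomas \cite{GT1,GT2}. Proposition~\ref{PropVir} is a variant of their comparison theorem, which we derive directly, using Siebert's formula as they and Kool \cite{Ko} do. Lemma~\ref{LemResidue} rests on a classical identity, and replaces the projective bundle computations of \cite{TT2,T}. Serre duality is used in \cite[Proposition~3.5]{L1} to discard unstable Higgs sheaves. We observe that it also yields the localisation to the diagonal which \cite{L2} obtains from cosections; the vanishing of an Euler class on that diagonal is as in \cite{L2}. Section~\ref{SecUniv} follows the method of \cite{EGL,L1}.

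\section{Families of vertical pairs}\label{SecFamilies}
For $\alpha=(\alpha_0,\ldots,\alpha_{r-1})\in H^2(S,\ZZ)^r$ and $0<i<r$, put
\[\beta^i=\alpha_{i-1}-\alpha_i\,,\qquad \beta_i=K-\beta^i\,,\]
so that
\begin{equation}\label{EqC1}
\textstyle\sum_i\alpha_i=r\alpha_{r-1}+\sum_i i\beta^i\,.
\end{equation}
We count the class $0$ as effective, and order polynomials by their values at large integers.

\begin{definition}
A \emph{type} is a pair $(\alpha,n)\in H^2(S,\ZZ)^r\times\ZZ_{\geq0}^r$ such that all $\beta_i$ are effective and
\[\textstyle\sum_i\alpha_i=c_1\,,\qquad |n|+\sum_{a<b}\alpha_a\alpha_b=c_2\,,\qquad \sum_i i\beta^i H\geq0\,.\]
Let $h_i$ be the Hilbert polynomial of a rank one sheaf with Chern classes $\alpha_i,n_i$, and let $\bar h_k$ be the average of $h_k,\ldots,h_{r-1}$. For $0\leq j<r$, the triple $(\alpha,n,j)$ is \emph{stable} if $\bar h_k\leq\bar h_0$ for all $k$, with strict inequality for $0<k\leq j$.
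\end{definition}

The last condition on a type bounds the degrees of the effective classes $\beta_i$, so by \eqref{EqC1} there are finitely many types. The $\alpha_i$ are algebraic, by \eqref{EqC1} and the Lefschetz $(1,1)$ theorem.

Fix a type. Consider the products of Hilbert schemes of points and of curves
\[S^{[n]}=S^{[n_0]}\times\cdots\times S^{[n_{r-1}]}\,,\qquad S_\beta=S_{\beta_1}\times\cdots\times S_{\beta_{r-1}}\,,\]
with universal ideal sheaves $\I_i$ and universal divisors $\D_i$. We suppress pull-backs. Let $\L_0$ be a Poincar\'e bundle on $\Pic_{\alpha_0}(S)\times S$, trivial over some point of $S$, and put $\L_i=\L_{i-1}\otimes K^{-1}(\D_i)$. The bundle $\bigotimes_i\L_i$ defines a map $\Pic_{\alpha_0}(S)\times S_\beta\to\Pic(S)$. Let $M_\alpha$ be its fibre over $L$. Then $M_\alpha\to S_\beta$ is a base change of the $r$th power map $\Pic_{\alpha_0}(S)\to\Pic_{r\alpha_0}(S)$, so it is finite \'etale of degree
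\[d=\#\Pic_0(S)[r]\,.\]
Over $Y=S^{[n]}\times M_\alpha$, put
\[E_i=\I_i\otimes\L_i\,,\qquad E=\bigoplus_i\t^{-i}E_i\,,\qquad V_i=\pi_*E_i(mH)\,,\qquad V_{-1}=0\,.\]
We take $m$ so large that, for every type, the fibres of the $E_i(mH)$ are globally generated and have no higher cohomology.

Let $p_j\colon\PP(V_j)\to Y$ be the bundle of lines in $V_j$, and let
\[\iota\colon F_j\hookrightarrow\PP(V_j)\]
be the closed subscheme where, for each $i$, the canonical section of $\O(\D_i)$ maps $\I_{i-1}$ into $\I_i(\D_i)$. Over $F_j$ these sections define maps $\phi_i\colon E_{i-1}\to E_i\otimes K$. With the inclusion $\O(-1)\subset V_j$, they make $\t^jE\otimes\O(1)$ an equivariant family of Joyce-Song pairs. For this family, \eqref{EqTvir} reads
\begin{equation}\label{EqTheta}
T^\vir=T(E)+\Theta-\t\,\Theta^\vee\,,\qquad\Theta=\sum_i\t^{j-i}V_i(1)-\O\,.
\end{equation}
These classes are defined on all of $\PP(V_j)$.

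\begin{proposition}\label{PropFixed}
These families identify $\P^\perp_{1^r}$ with the disjoint union of the schemes $F_j$ over all stable triples $(\alpha,n,j)$.
\end{proposition}
\begin{proof}
First consider a chain of non-zero maps $\phi_i\colon E_{i-1}\to E_i\otimes K$ between torsion-free rank one sheaves on $S$, with $0\neq s\in H^0(E_j(mH))$. At the generic point of $S$, the Higgs field is a single Jordan block. So the non-zero saturated invariant subsheaves are the tails $E_k\oplus\cdots\oplus E_{r-1}$. Such a tail contains $s$ if and only if $k\leq j$. Stability can be tested on saturated subsheaves, so it is equivalent to the stated inequalities between the $\bar h_k$. By \eqref{EqC1}, the one for $k=r-1$ implies $\sum i\beta^iH\geq0$.

Since stable pairs have no automorphisms, a family over a connected base $U$ maps to the fixed scheme if and only if it has a grading in which $s$ has weight $0$ and $\phi$ has weight $-1$. This grading is unique. Suppose the family is vertical. Number its weight spaces $E_0,\ldots,E_{r-1}$ by decreasing weight, and let $E_j$ contain $s$. No $\phi_i$ vanishes on a fibre. Otherwise that fibre would be a sum of two Higgs sheaves, which by semistability have the same reduced Hilbert polynomial, and one of them would contain $s$.

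Each $E_i$ is a flat family of torsion-free rank one sheaves, so it is the tensor product of a flat family of ideal sheaves with the line bundle $L_i=\det E_i$. The map $\phi_i$ extends uniquely to a fibrewise non-zero section of $L_{i-1}^{-1}\otimes L_i\otimes K$, which cuts out a flat family of curves. We obtain a map $U\to Y$, along which the tautological chain pulls back to the given one, up to a line bundle on $U$. The section $s$ embeds the dual of that line bundle in $V_j$ as a subbundle. This defines $U\to F_j$, inverse to the construction above.
\end{proof}

\section{The virtual class}
Let $I,I'$ be the ideals of subschemes $Z,Z'\subset U\times S$, finite and flat over $U$ of degrees $l,l'$. For a line bundle $\M$ on $U\times S$, the \emph{Carlsson-Okounkov class} is
\[\CO(I,I',\M)=R\pi_*\M-\RHom_\pi(I,I'\otimes\M)\in K^0(U)\,.\]
It has rank $l+l'$, and we write $e(\CO)=c_{l+l'}(\CO)$. The following lemma holds on any smooth projective surface.

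\begin{lemma}\label{LemCO}
Let $U$ be affine and $\sigma\in H^0(\M)$. Then $\CO(I,I',\M)$ is the class of a vector bundle with a section whose zero scheme is the locus where $\sigma I\subset I'\otimes\M$.
\end{lemma}
\begin{proof}
With $Q=\M|_{Z'}$, we have
\[\CO(I,I',\M)=\RHom_\pi(\O_Z,\M)+\RHom_\pi(I,Q)\,.\]
By Serre duality, the first term is a vector bundle $W'=\EExt^2_\pi(\O_Z,\M)$ in degree two. On each fibre $\Ext^2(I,Q)=\Ext^3(\O_Z,Q)=0$. So the second term is represented, compatibly with base change, by a complex of vector bundles $\partial\colon W^0\to W^1$. As $R^{>0}\pi_*Q=0$,
\[\coker\partial=\EExt^1_\pi(I,Q)=\EExt^2_\pi(\O_Z,Q)\,.\]
This is a quotient of $W'$, because $\EExt^3_\pi(\O_Z,I'\otimes\M)=0$. Since $U$ is affine, the quotient map lifts to $W'\to W^1$. The kernel of the resulting surjection $W'\oplus W^0\to W^1$ is a vector bundle of the required class.

The composition $I\xrightarrow{\sigma}\M\to Q$ is a section $u$ of $\ker\partial\subset W^0$. After any base change, the composition vanishes if and only if $u$ does. So $(0,u)$ is the required section.
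\end{proof}

We apply the lemma through Jouanolou's trick \cite{J}: over any projective scheme there is an affine bundle whose total space is affine. Pull-back along an affine bundle is an isomorphism on cohomology, and on Chow groups \cite[Corollary~2.5.7]{Kr}.

By \cite{DKO}, $S_{\beta_i}$ has a perfect obstruction theory with virtual tangent class $R\pi_*\O(\D_i)-R\pi_*\O$. We give $S_\beta$ the product theory. On $Y$, put
\[\CO_i=\CO(\I_{i-1},\I_i,\L_{i-1}^{-1}\otimes\L_i\otimes K)\,,\qquad \co=\prod_{i=1}^{r-1}e(\CO_i)\,.\]

\begin{proposition}\label{PropVir}
Let $(\alpha,n,j)$ be stable, and let $g\colon\PP(V_j)\to S_\beta$ be the (smooth) projection. The virtual class of $F_j\subset(\P^\perp)^{\CC^*}$ satisfies
\[\iota_*[F_j]^\vir=\co\cdot e\big(V_{j-1}(1)^\vee\big)\cap g^*[S_\beta]^\vir\,.\]
\end{proposition}
\begin{proof}
We have $T_{S^{[n_i]}}=R\pi_*\O-\RHom_\pi(\I_i,\I_i)$ \cite[Section~2]{EGL}. Taking weight zero parts in \eqref{EqTheta} gives
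\begin{align*}
T(E)^\fix&=R\pi_*\O-\sum_{i\geq0}\RHom_\pi(\I_i,\I_i)+\sum_{i\geq1}\RHom_\pi(\I_{i-1},\I_i(\D_i))\\
&=T_{S^{[n]}}+T^\vir_{S_\beta}-\sum_i\CO_i\,,\\
(\Theta-\t\,\Theta^\vee)^\fix&=T_{\PP(V_j)/Y}-V_{j-1}(1)^\vee\,.
\end{align*}
Let $\rho\colon U\to\PP(V_j)$ be an affine bundle with $U$ affine, and put $F=\rho^{-1}(F_j)$. Apply Lemma~\ref{LemCO} to the canonical sections of the $\O(\D_i)$, and add the zero section of $V_{j-1}(1)^\vee$. This exhibits $F\subset U$ as the zero scheme of a section of a vector bundle $W$ of class $\sum_i\CO_i+V_{j-1}(1)^\vee$. By the above, in $K^0(F)$ we have
\begin{equation}\label{EqSameClass}
T^\vir_{S_\beta}+T_{U/S_\beta}-W=T^\vir_{F_j}+T_{F/F_j}\,.
\end{equation}

Both sides come from perfect obstruction theories on $F$. Indeed, let $\psi\colon F\to M$ have a relative perfect obstruction theory $\mathbb G\to\mathbb L_\psi$, and let $\mathbb E\to\mathbb L_M$ be one on $M$. As $F$ is affine, $\mathbb G[-1]$ is a complex of projective modules in degrees $0$ and $1$. The cone of $\psi^*\mathbb E\to\psi^*\mathbb L_M$ lies in degrees $\leq-2$. Hence $\mathbb G[-1]\to\psi^*\mathbb L_M$ lifts to $\psi^*\mathbb E$. By the five lemma, the cone of the lift is a perfect obstruction theory on $F$. It forms a compatible triple with $\mathbb E$ and $\mathbb G$, so its virtual class is the virtual pull-back $\psi^![M]^\vir$ \cite[Corollary~4.9]{M}.

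Take first $M=S_\beta$ with $\mathbb G=[W^\vee\to\Omega_{U/S_\beta}]|_F$, and then $M=F_j$ with $\mathbb G=\Omega_{F/F_j}$. The virtual tangent classes are the two sides of \eqref{EqSameClass}. The virtual classes are $0_W^!\rho^*g^*[S_\beta]^\vir$ and $\rho^*[F_j]^\vir$. They agree by Siebert's theorem \cite[Theorem~4.6]{S}: the virtual class of a quasi-projective scheme depends only on the K-theory class of its obstruction theory. Pushing forward to $U$ gives
\[\rho^*\iota_*[F_j]^\vir=e(W)\cap\rho^*g^*[S_\beta]^\vir\,,\]
and $\rho^*$ is injective.
\end{proof}

\section{The integrals}
The Seiberg-Witten invariant of $b\in H^2(S,\ZZ)$ is $\SW(b)=\int_{[S_b]^\vir}1$ \cite{DKO,CK}. It vanishes unless $b$ is effective and the virtual dimension $\frac12b(b-K)$ is zero. The hypothesis $p_g(S)>0$ enters only through two standard facts from loc.\ cit.\ (they are also the case $n_1=n_2=0$ of \cite[Theorems~6 and~8]{GT2}).
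\begin{itemize}
\item \emph{Simple type.} Let $\D\subset S_b\times S$ be the universal divisor. Every monomial of positive degree in the slant products $[\D]/c$, with $c$ in $H_0(S)$ or $H_1(S)$, integrates to zero over $[S_b]^\vir$.
\item \emph{Duality.} $\SW(K-b)=(-1)^{\chi(\O_S)}\SW(b)$.
\end{itemize}
We write $\SW(\beta)=\prod_i\SW(\beta_i)$. If $\SW(\beta)\neq0$, then by duality all $\beta_i$ and $\beta^i$ are effective, and $K\beta^i=(\beta^i)^2$.

For any triple $(\alpha,n,j)$, stable or not, define
\[R_j=p_{j*}\Big(e\big(V_{j-1}(1)^\vee\big)\,\sfa(\Theta-\t\,\Theta^\vee)\Big)\in H^*(Y,\Bbbk)\,.\]
This is a polynomial in the Chern classes of the $V_i$. Replacing the $\L_i$ by line bundles $L_i\in\Pic_{\alpha_i}(S)$, we also regard $\co$, $\sfa(T(E))$ and $R_j$ as cohomology classes on $S^{[n]}$. By Grothendieck-Riemann-Roch they do not depend on the choice of the $L_i$.

\begin{lemma}\label{LemIntegral}
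For a stable triple $(\alpha,n,j)$, we have
\[\int_{[F_j]^\vir}\sfa(T^\vir)=d\cdot\SW(\beta)\int_{S^{[n]}}\co\cdot\sfa(T(E))\cdot R_j\,.\]
\end{lemma}
\begin{proof}
By \eqref{EqTheta} and Proposition~\ref{PropVir}, the left side is the integral of $\co\cdot\sfa(T(E))\cdot R_j$ over the pull-back of $[S_\beta]^\vir$ to $Y$. By Grothendieck-Riemann-Roch, this integrand is a polynomial, with coefficients in $H^*(S^{[n]},\Bbbk)$, in the slant products $c_1(\L_0)/c$ and $[\D_i]/c$, with $c$ in $H_0(S)$ or $H_1(S)$.

For $c\in H_0(S)$ we have $c_1(\L_0)/c=0$. For $c\in H_1(S)$ we have $\sum_ic_1(\L_i)/c=0$ on $M_\alpha$, so $c_1(\L_0)/c$ is a rational combination of the $[\D_i]/c$. Thus only the $[\D_i]/c$ are needed, and we can push forward along $M_\alpha\to S_\beta$, gaining the factor $d$. By simple type, only the constant term of the polynomial contributes.
\end{proof}

\begin{lemma}\label{LemResidue}
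For any type, we have $R_0+\cdots+R_{r-1}=(-1)^{N-1}[N]$.
\end{lemma}
\begin{proof}
Let $v_1,\ldots,v_N$ be the equivariant Chern roots of $\bigoplus_i\t^{-i}V_i$, viewed as independent variables. Let $J$ index the roots of $\t^{-j}V_j$, and put $z=c_1(\t^{-j}\O(-1))$. The class pushed forward in the definition of $R_j$ is
\[\Phi(z)=\frac{\prod_{b\in J}(v_b-z)}{f(\tau)}\prod_{b=1}^N\frac{f(z-v_b+\tau)}{f(v_b-z)}\,.\]
Since $f$ is odd and $f'(0)=1$, the push-forward formula for a projective bundle gives
\[R_j=\sum_{a\in J}\frac{\Phi(v_a)}{\prod_{b\in J\setminus\{a\}}(v_b-v_a)}
=\frac{(-1)^{N-1}}{f(\tau)}\sum_{a\in J}\operatorname*{Res}_{z=v_a}\,\prod_{b=1}^N\frac{f(z-v_b+\tau)}{f(z-v_b)}\,dz\,.\]
The last form does not depend on $j$. In the unrefined case it is rational in $z$, with residue $-N\tau$ at infinity. In the refined case it is rational in $e^z$, with residues $t^{-N/2}$ and $-t^{N/2}$ at $e^z=0$ and $\infty$. In either case, its residues at $v_1,\ldots,v_N$ add up to $f(N\tau)$.
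\end{proof}

\section{Stability}

\begin{proposition}\label{PropVanish}
If $\SW(\beta)\neq0$ and $(\alpha,n,j)$ is not stable, then $\co\cdot R_j=0$ on $S^{[n]}$.
\end{proposition}
\begin{proof}
Each $\beta^i$ is effective. If $\beta^i\neq0$, it has positive degree, so $h_{i-1}>h_i$.

Whenever $\beta^i=0$, we choose $L_i=L_{i-1}$. Serre duality then exchanges the two ideals:
\[\CO_i=\CO(\I_{i-1},\I_i,K)=\CO(\I_i,\I_{i-1},\O)^\vee\,.\]
Apply Lemma~\ref{LemCO} with $\sigma=1$ on an affine bundle over $S^{[n]}$. It shows that $e(\CO_i)$ vanishes in the Chow group of the complement of the closed set
\[\Delta_i=\{I_i\subset I_{i-1}\}\subset S^{[n]}\,.\]
So $e(\CO_i)$ is represented by a cycle on $\Delta_i$. If $n_i<n_{i-1}$, then $\Delta_i$ is empty and $\co=0$. Otherwise $h_{i-1}-h_i=n_i-n_{i-1}\geq0$.

We may therefore assume $h_0\geq\cdots\geq h_{r-1}$. Such a triple is stable unless $j>0$ and all $h_i$ are equal. In that case $\beta^j=0$ and $n_{j-1}=n_j$, so $\Delta_j$ is the diagonal $\{I_{j-1}=I_j\}$. Over $\Delta_j$, the bundle $V_{j-1}(1)=V_j(1)$ has a nowhere vanishing tautological section. Hence $R_j|_{\Delta_j}=0$, and $e(\CO_j)\cdot R_j=0$ by the projection formula.
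\end{proof}

\begin{proof}[Proof of Theorem~\ref{ResultA}]
By Proposition~\ref{PropFixed}, $P_\gamma(m)$ is the sum of the right side of Lemma~\ref{LemIntegral} over the stable triples. By Proposition~\ref{PropVanish}, we may sum over all triples instead. Summing over $j$ by Lemma~\ref{LemResidue} gives the theorem, with
\begin{equation}\label{EqVW}
\VW^\vertical_\gamma=d\sum_{(\alpha,n)}\SW(\beta)\int_{S^{[n]}}\co\cdot\sfa(T(E))\,.
\end{equation}
This finite sum does not involve $m$.
\end{proof}

\begin{remark}
When $\SW(\beta)\neq0$, the conditions defining a type reduce to the two equations for $c_1$ and $c_2$. So \eqref{EqVW} is independent of $H$, and depends on $L$ only through $c_1$. Its integrals are those found in \cite[Section~4]{L1} in the stable case.
\end{remark}

\section{Universal series}\label{SecUniv}
Put $E^\circ=\bigoplus_i\t^{-i}L_i$. Then
\[T(E)-T(E^\circ)=\sum_{a,b}\t^{a-b}\Big(\CO(\I_a,\I_b,L_a^{-1}\otimes L_b)-\t\,\CO(\I_a,\I_b,L_a^{-1}\otimes L_b\otimes K)\Big)\,.\]
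The series
\[G=\sum_{n\in\ZZ_{\geq0}^r}q^{|n|}\int_{S^{[n]}}\co\cdot\sfa\big(T(E)-T(E^\circ)\big)\in1+q\,\Bbbk[\![q]\!]\]
makes sense for line bundles $L_i$ on any smooth projective surface, connected or not.

\begin{lemma}\label{LemUniv}
The series $\log G$ is a linear combination of $\chi(\O_S)$, $K^2$, $K\beta^i$ and $\beta^i\beta^j$, with coefficients in $q\,\Bbbk[\![q]\!]$ depending only on $r$.
\end{lemma}
\begin{proof}
We use the recursion of Ellingsrud, G\"ottsche and Lehn in the following form. Take a polynomial in the Chern classes of the $k$ universal ideal sheaves on $S^{[l]}\times S^k$. Its push-forward to $S^k$ is also the push-forward from $S^l\times S^k$ of a polynomial, independent of $S$, in the Chern classes of the factors and of the structure sheaves of the diagonals. (Iterate the proof of \cite[Proposition~3.1]{EGL}, in which all maps are over $S^k$ and $S$ may be disconnected.)

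The ranks of the Carlsson-Okounkov classes depend only on $n$. So by Grothendieck-Riemann-Roch, each integral in $G$ is a universal combination of integrals over spaces $S^{[n]}\times S^k$ of monomials in the $\beta^i$ and the Chern classes of $S$ and the $\I_i$. Remove the factors $S^{[n_i]}$ one at a time by the recursion, and integrate over the remaining power of $S$. It follows that each coefficient of $G$, and hence of $\log G$, is a universal polynomial in the vector $c=(\chi(\O_S),K^2,K\beta^i,\beta^i\beta^j)$.

On $(S'\sqcup S'')^{[n]}=\coprod_{n'+n''=n} S'^{[n']}\times S''^{[n'']}$, each Carlsson-Okounkov class is the sum of those of the two factors. Their Euler classes multiply, since by Lemma~\ref{LemCO} they are vector bundles on an affine bundle. So passing to $k$ disjoint copies of $S$ replaces $G$ by $G^k$. A coefficient $\lambda$ of $\log G$ therefore satisfies $\lambda(kc)=k\lambda(c)$ for all $k\geq1$ and every $c$ that occurs. At such $c$, it agrees with its homogeneous linear part.
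\end{proof}

\begin{proof}[Proof of Theorem~\ref{ResultB}]
By \eqref{EqC1}, a tuple $(\beta^i)$ comes from some $\alpha$ with $\sum\alpha_i=c_1$ if and only if $c_1\equiv\sum i\beta^i$ modulo $r$. There are then $\#H^2(S,\ZZ)[r]$ such $\alpha$. Since $\Pic_0(S)$ is divisible and torsion classes are algebraic,
\[d\cdot\#H^2(S,\ZZ)[r]=\#\Pic(S)[r]\,.\]
Moreover
\[c_2-\frac{r-1}{2r}c_1^2=|n|-\frac1{2r}\sum_{a<b}\delta_{ab}^2\,,\qquad \delta_{ab}=\alpha_a-\alpha_b=\beta^{a+1}+\cdots+\beta^b\,.\]
So \eqref{EqVW} and duality give
\[\Z_{S,r,L}(q)=\sum_\beta\prod_i\SW(\beta^i)\cdot(-1)^{(r-1)\chi(\O_S)}\cdot q^{-\frac1{2r}\sum_{a<b}\delta_{ab}^2}\cdot\sfa(T(E^\circ))\cdot G\,,\]
summed as in the theorem. In the non-zero terms, $K\beta^i=(\beta^i)^2$. It remains to see that each of the last four factors then has the shape $A^{\chi(\O_S)}B^{K^2}\prod_{i\leq j}C_{ij}^{\beta^i\beta^j}$, with non-zero universal $A,B,C_{ij}\in\Bbbk(\!(q^{\frac1{2r}})\!)$.

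This is clear for the sign and the power of $q$. For $G$ it is Lemma~\ref{LemUniv}. Finally, $\sfa(T(E^\circ))=\prod_{w\neq0}f(w\tau)^{-\mu_w}$, where $\mu_w$ is the multiplicity of $\t^w$ in $T(E^\circ)$. By Serre duality, $\mu_w$ is a universal integer combination of $\chi(\O_S)$ and the numbers $\chi(\pm\delta_{ab})$. By Riemann-Roch, these are
\[\chi(\delta_{ab})=\chi(\O_S)+\sum_{a<i<j\leq b}\beta^i\beta^j\,,\qquad
\chi(-\delta_{ab})=\chi(\O_S)+\sum_{a<i\leq j\leq b}\beta^i\beta^j\,.\qedhere\]
\end{proof}

\end{document}
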